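\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,bm}
\usepackage{hyperref}
\usepackage[nobysame]{amsrefs}
\usepackage[a4paper,margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bn}{{\bm{n}}}
\newcommand{\bmm}{{\bm{m}}}
\newcommand{\be}{{\bm{e}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\iv}[2]{[\![#1,#2]\!]}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\md}{mid}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The exact range of the Szeg\H{o} mapping]{The exact range of the Szeg\H{o} mapping for multiple orthogonality on the unit circle}
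\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kozhan and Vaktn\"as related the multiple orthogonal polynomials of a system $\bm M$ on the real line to the Laurent polynomials $\Phi_{\bn;\bmm}$ of its Szeg\H{o} image, assuming that all indices $(\bn;\bn)$ and $(\bn+\be_j;\bn)$ are normal. We show that this assumption is equivalent to perfectness of the four systems $\bm M$, $(2\pm x)\bm M$, $(4-x^2)\bm M$. We extend the correspondence, one index at a time, to an explicit larger set of indices, called balanced, and we invert the Geronimus relations.

The set of balanced indices is optimal. An index that involves at least two measures is normal for the Szeg\H{o} image of every Angelesco system on $[-2,2]$ if and only if it is balanced. The zeros of $\Phi_{\bn;\bmm}$ lie in the unit disc for every such system if and only if $\bmm=\bn$ or $\bmm=\bn+\be_j$. Both classifications also hold for AT systems.
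\end{abstract}
\maketitle

\section{Introduction}

The Szeg\H{o} mapping turns a measure on $[-2,2]$ into a symmetric measure on the unit circle, and the orthogonal polynomials of either measure can be read off from those of the other. Kozhan and Vaktn\"as~\cite{KVHP} recently carried one direction of this correspondence over to multiple orthogonality, under a normality assumption on the circle.

Here we determine what that assumption means on the real line, extend the correspondence to a larger set of indices, and prove that for Angelesco and AT systems this set cannot be enlarged. The definitions are recalled in Section~\ref{ss:intro1} and the earlier results in Section~\ref{ss:intro2}. Our results are described in Section~\ref{ss:main}.

\subsection{Multiple orthogonality on the real line and on the unit circle}\label{ss:intro1}
\hfill\\

Let $\N=\{0,1,2,\dots\}$. For $\bn\in\N^r$ put $|\bn|=n_1+\dots+n_r$. Inequalities between multi-indices are componentwise, $\be_j$ is the $j$-th unit vector, and $\bm 1=(1,\dots,1)$.

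Let $\bm M=(M_1,\dots,M_r)$ be linear functionals on $\C[x]$. The index $\bn$ is \emph{normal} for $\bm M$ if exactly one monic polynomial $P=P_\bn$ of degree $|\bn|$ satisfies
\begin{equation}\label{eq:real}
M_j[P(x)x^i]=0,\qquad 0\le i<n_j,\quad 1\le j\le r.
\end{equation}
The system is \emph{perfect} if all indices are normal. The two standard classes of perfect systems are the Angelesco systems and the AT systems~\cites{Ismail,Nikishin}, see Section~\ref{ss:AAT}.

Let $\bm L=(L_1,\dots,L_r)$ be linear functionals on $\C[z,z^{-1}]$, and let $\bn,\bmm\in\N^r$. Following~\cite{KVHP}, the index $(\bn;\bmm)$ is \emph{normal} for $\bm L$ if the conditions
\begin{equation}\label{eq:circle}
L_j[\Phi(z)z^{-l}]=0,\qquad -m_j\le l\le n_j-1,\quad 1\le j\le r,
\end{equation}
have exactly one solution of the form
\[
\Phi_{\bn;\bmm}(z)=z^{|\bn|}+\ldots+\alpha_{\bn;\bmm}z^{-|\bmm|}.
\]
In particular, $\Phi_{\bm0;\bm0}=1$ and $\alpha_{\bm0;\bm0}=1$. The case $\bmm=\bm0$ goes back to M\'inguez and Van Assche~\cite{MOPUC1}.

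\subsection{Szeg\H{o} mapping}\label{ss:intro2}
\hfill\\

The Szeg\H{o} image $L=\Sz(M)$ of a functional $M$ is determined by
\[
L[z^k]=L[z^{-k}],\qquad L[(z+z^{-1})^k]=M[x^k],\qquad k\in\N.
\]
For a single measure, the polynomials of $M$ and $L$ were related by Szeg\H{o}~\cite{SzegoBook} and their recurrence coefficients by Geronimus~\cite{Geronimus}; see~\cite{OPUC2}*{Sect.~13.1}.

For a system with $L_j=\Sz(M_j)$, the result of~\cite{KVHP}*{Thm~10.2} is the following. Suppose that
\begin{equation}\label{eq:H}
(\bn;\bn)\text{ and }(\bn+\be_j;\bn)\text{ are normal for }\bm L\text{ for all }\bn\in\N^r\text{ and all }j.
\end{equation}
Then $\bm M$ is perfect and
\begin{equation}\label{eq:KV}
P_\bn(z+z^{-1})=\frac{\Phi_{\bn;\bn}(z)+\Phi_{\bn;\bn}(1/z)}{1+\alpha_{\bn;\bn}}
=\Phi_{\bn;\bn-\be_j}(z)+\Phi_{\bn;\bn-\be_j}(1/z),
\end{equation}
where $n_j\ge1$ in the last expression. The same paper asks about normality of general indices $(\bn;\bmm)$ and about the location of zeros.

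In~\cite{KVZeros}, Kozhan and Vaktn\"as proved~\eqref{eq:H} for the Angelesco and AT systems \emph{on the unit circle} introduced in~\cite{KVAT}. They also showed that for these systems the zeros of $\Phi_{\bn;\bn}$ lie in the open unit disc $\D$. These classes do not contain the Szeg\H{o} images of the real ones. For example, an arc that carries a symmetric measure of infinite support has $1$ or $-1$ in its interior, so a Szeg\H{o} image is never an Angelesco system on the circle when $r\ge3$.

\subsection{Summary of main results}\label{ss:main}
\hfill\\

We call $(\bn;\bmm)$ \emph{balanced} if both of the following implications hold:
\begin{equation}\label{eq:balanced}
|\bn|\ge|\bmm|\ \Longrightarrow\ \bn\le\bmm+\bm1,
\qquad\qquad
|\bmm|\ge|\bn|\ \Longrightarrow\ \bmm\le\bn+\bm1.
\end{equation}
This is a condition on $\bn-\bmm$. It allows more than $\binom{2r}{r}$ differences, among them the $2r+1$ differences $\bm0,\pm\be_j$ of Section~\ref{ss:intro2}.

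In Section~\ref{ss:SzegoMap} we compute the moment determinant of every balanced index in terms of the real line, for arbitrary functionals and with no normality assumption (Theorem~\ref{thm:det}). It follows that~\eqref{eq:H} holds if and only if $\bm M$, $(2\pm x)\bm M$ and $(4-x^2)\bm M$ are perfect. We then extend~\eqref{eq:KV} to balanced indices and to type~I polynomials (Theorem~\ref{thm:poly}). For instance,
\[
P_\bn(z+z^{-1})=\Phi_{\bn;\bmm}(z)+\Phi_{\bn;\bmm}(1/z)
\qquad\text{if }\ \bmm\ge\bn-\bm1,\ \ |\bmm|<|\bn|,
\]
as soon as the single index $(\bn;\bmm)$ is normal. The inverse formulas are in Section~\ref{ss:Ger}.

Our main results are two classifications. Call $j$ \emph{active} if $n_j+m_j>0$. With only one active $j$, the polynomial $z^{|\bmm|}\Phi_{\bn;\bmm}$ is an ordinary orthogonal polynomial, so suppose there are at least two. Let $\bm L$ range over the Szeg\H{o} images of all Angelesco systems on $[-2,2]$, or of all AT systems on $[-2,2]$. Then:
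\begin{itemize}
\item $(\bn;\bmm)$ is always normal if and only if it is balanced (Theorem~\ref{thm:normal});
\item $(\bn;\bmm)$ is always normal with all zeros of $\Phi_{\bn;\bmm}$ in $\D$ if and only if $\bmm-\bn$ is one of $\bm0,\be_1,\dots,\be_r$ (Theorem~\ref{thm:zeros}).
\end{itemize}
In particular, \eqref{eq:H} is automatic for these systems, for every $r$. Most of the work goes into the necessity of~\eqref{eq:balanced}, which occupies Section~\ref{ss:sharp}.

The supports in our counterexamples, and their order, depend on the index. We do not classify the normal indices for prescribed supports. For Nikishin systems we obtain only the two ``if'' statements.

\section{Orthogonality Relations and Normality}\label{ss:normality}

From now on $L_j=\Sz(M_j)$ and $x=z+z^{-1}$. We write $\bm M^\pm=(2\pm x)\bm M$ and $\widetilde{\bm M}=(4-x^2)\bm M$, where $(qM_j)[p]=M_j[qp]$. Objects attached to these systems carry the same decoration, as in $H^\pm_\bn$ or $\widetilde P_\bn$.

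The index $\bn$ is normal for $\bm M$ exactly when
\[
H_\bn=\det\big(M_j[x^{i+k}]\big)\ne0 .
\]
Here the rows are labelled by the pairs $(j,i)$ with $0\le i<n_j$, the columns by $0\le k<|\bn|$, and $H_{\bm0}=1$. Add the column $k=|\bn|$ and the last row $(1,t,\dots,t^{|\bn|})$, and call the resulting determinant $\widehat P_\bn(t)$. It equals $H_\bn P_\bn(t)$ if $\bn$ is normal. Subtracting from each column $t$ times the previous one shows that $\widehat P_\bn(t)$ is the determinant $H_\bn$ of the system $(t-x)\bm M$. Hence
\begin{equation}\label{eq:endpoints}
\widehat P_\bn(2)=H^-_\bn,\qquad \widehat P_\bn(-2)=(-1)^{|\bn|}H^+_\bn .
\end{equation}

For a Laurent polynomial $f$, let $Ef$ be the polynomial in $x$ given by $(Ef)(x)=f(z)+f(1/z)$. Put $U_{k-1}(x)=(z^k-z^{-k})/(z-z^{-1})$, so that $U_{-1}=0$. For $k\ge1$, the polynomials $E(z^k)$ and $U_{k-1}$ are monic with integer coefficients, of degrees $k$ and $k-1$. For every polynomial $p$ and every $l\ge0$, the definitions give
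\begin{align}
\label{eq:even} 2L_j[p(x)f]&=M_j[p\,Ef],\\
\label{eq:odd} 2L_j[(z-z^{-1})p(x)z^{\pm l}]&=\mp\widetilde M_j[p\,U_{l-1}],\\
\label{eq:recover} (z-z^{-1})f&=E(zf)-z^{-1}Ef .
\end{align}
The $j$-th group of conditions in~\eqref{eq:circle} says that $L_j[\Phi g]=0$ for all test functions $g$ in
\[
V_j=\operatorname{span}\{z^l\}_{l=1-n_j}^{m_j}.
\]

\begin{lem}\label{lem:transfer}
Let $\Phi$ be a Laurent polynomial.
\begin{itemize}
\item[(i)] If $\bn\le\bmm+\bm1$ and~\eqref{eq:circle} holds, then $E\Phi$ satisfies~\eqref{eq:real} at the index $\bn$.
\item[(ii)] If $\bmm\le\bn+\bm1$ and~\eqref{eq:circle} holds, then $E(z\Phi)$ satisfies~\eqref{eq:real} at the index $\bmm$.
\item[(iii)] If both inequalities hold, then $\{x^i\}_{0\le i<n_j}\cup\{zx^i\}_{0\le i<m_j}$ is a basis of $V_j$, related to the monomial basis by a matrix of determinant $\pm1$. In particular, the conclusions of (i) and (ii) together imply~\eqref{eq:circle}.
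\end{itemize}
\end{lem}
\begin{proof}
In (i) we have $x^i\in V_j$ for $i<n_j$, and in (ii) we have $zx^i\in V_j$ for $i<m_j$. Now apply~\eqref{eq:even}. In (iii), the identities
\[
z^l=zU_{l-1}-U_{l-2}\quad(1\le l\le m_j),\qquad z^{-l}=U_l-zU_{l-1}\quad(0\le l<n_j)
\]
show that the transition matrices in both directions have integer entries.
\end{proof}

We shall need more general moment determinants than those of~\eqref{eq:circle}. Write $\iv ab=\{k\in\Z:a\le k\le b\}$. A \emph{configuration} is a collection $\cC=(I;I_1,\dots,I_r)$ of such intervals with $\#I=\sum_j\#I_j\ge1$. We call the $I_j$ its \emph{blocks} and put
\[
D_\cC=\det\big(L_j[z^{k-l}]\big),
\]
with rows labelled by the pairs $(j,l)$, $l\in I_j$, and columns by $k\in I$. Translating or reflecting all the intervals together changes at most the sign of $D_\cC$. The matrix $T_{\bn;\bmm}$ of the linear system~\eqref{eq:circle} corresponds to
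\begin{equation}\label{eq:config}
I=\iv{-|\bmm|}{|\bn|-1},\qquad I_j=\iv{-m_j}{n_j-1},
\end{equation}
and $(\bn;\bmm)$ is normal exactly when $\det T_{\bn;\bmm}\ne0$. We set $\det T_{\bm0;\bm0}=1$. The reflection $k\mapsto-1-k$ gives $\det T_{\bmm;\bn}=\pm\det T_{\bn;\bmm}$.

For $c\in\Z$ let $p_c(I_j)$ be the number of $k\in\N$ such that both $c+k$ and $c-k$ lie in $I_j$. The \emph{slack} of $\cC$ at $c$ is
\begin{equation}\label{eq:slack}
s_c=\max_{k\in I}|k-c|-\sum_{j=1}^r p_c(I_j).
\end{equation}
The determinant factors when the slack equals $-1$.

\begin{lem}\label{lem:split}
Let $I=\iv{-a}{b}$ with $0\le a\le b$, and suppose $s_0=-1$. Put $\bm p=(p_0(I_j))_{j=1}^r$ and $O_j=\{|l|:l\in I_j\}\setminus\{0\}$. Then
\[
D_\cC=\pm2^{-a-b}H_{\bm p}K,\qquad K=\det\big(\widetilde M_j[U_{l-1}U_{k-1}]\big),
\]
where the rows of $K$ are labelled by $(j,l)$, $l\in O_j$, and the columns by $1\le k\le a$. The sign depends only on $\cC$.
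\end{lem}
\begin{proof}
For the columns use the basis $1,z,\dots,z^b$, followed by $z^k-z^{-k}$, $1\le k\le a$. The test functions of the $j$-th block are $z^{-l}$, $l\in I_j$. For each $l\in O_j$ keep one test function $z^{\pm l}$, and if both signs occur, replace the other one by $z^l+z^{-l}$. The symmetric test functions so obtained, including $1$ if $0\in I_j$, can then be replaced by $x^i$, $0\le i<p_0(I_j)$. All these changes have determinant $\pm1$.

There are $|\bm p|=b+1$ symmetric rows, and they vanish on the last $a$ columns. So the matrix is block triangular. By~\eqref{eq:even} the first diagonal block has determinant $2^{-b}H_{\bm p}$, and by~\eqref{eq:odd} the second has determinant $\pm2^{-a}K$.
\end{proof}

\section{Szeg\H{o} Mapping}\label{ss:SzegoMap}

In this section and the next, the functionals $M_j$ are arbitrary.

\begin{thm}\label{thm:det}
Let $(\bn;\bmm)$ be balanced.
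\begin{itemize}
\item[(i)] If $|\bn|>|\bmm|$, then
\[
\det T_{\bn;\bmm}=\pm\det T_{\bmm;\bn}=\pm2^{1-|\bn|-|\bmm|}\,H_\bn\widetilde H_\bmm .
\]
\item[(ii)] If $|\bn|=|\bmm|$, then
\[
\det T_{\bn;\bmm}=\pm2^{-1-|\bn|-|\bmm|}\big(H^+_\bn H^-_\bmm+H^-_\bn H^+_\bmm\big).
\]
\end{itemize}
The signs depend only on the index.
\end{thm}
\begin{rem}
For $r=1$ these are the classical factorizations of a Toeplitz determinant with an even symbol; compare~\cite{BasorConrey}*{Sect.~5}. Separating even and odd functions, as in Lemma~\ref{lem:split}, is also the classical idea.
\end{rem}
\begin{proof}
In (i), the configuration~\eqref{eq:config} has $a=|\bmm|$, $b=|\bn|-1$, $\bm p=\bn$ and $O_j=\iv1{m_j}$. So Lemma~\ref{lem:split} applies, and $K=\widetilde H_\bmm$.

In (ii), let $N=|\bn|$; we may assume $N\ge1$. Let $W$ be the space of pairs $(X,Y)$ of polynomials of degree at most $N$. Define $S:W\to\C^{2N}$ and $\Lambda:W\to\C^2$ by
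\begin{align*}
S(X,Y)&=\big((M_j[x^iX])_{j,\,i<n_j},\ (M_j[x^iY])_{j,\,i<m_j}\big),\\
\Lambda(X,Y)&=\big(X(2)-Y(2),\ X(-2)+Y(-2)\big).
\end{align*}
Define $\iota:\operatorname{span}\{z^k\}_{k=-N}^{N-1}\to W$ by $\iota f=(Ef,E(zf))$. In the monomial bases, Lemma~\ref{lem:transfer}(iii) and~\eqref{eq:even} give $\det T_{\bn;\bmm}=\pm4^{-N}\det(S\iota)$.

The map $\iota$ is injective by~\eqref{eq:recover}, and $\Lambda\iota=0$. Since $\Lambda$ is onto, the range of $\iota$ is $\ker\Lambda$. Completing the vectors $\iota z^k$ to a basis of $W$, we get $\det(S\iota)=\kappa_N\det(S,\Lambda)$, where $\kappa_N\ne0$ depends only on $N$.

Expand $\det(S,\Lambda)$ by linearity in its last two rows. A nonzero term needs $N+1$ rows acting on $X$ and $N+1$ acting on $Y$. This leaves the pairs of rows $(X(2),Y(-2))$ and $(-Y(2),X(-2))$, and the second pair may be replaced by $(X(-2),Y(2))$. By~\eqref{eq:endpoints},
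\[
\det(S,\Lambda)=\pm\big(\widehat P_\bn(2)\widehat P_\bmm(-2)+\widehat P_\bn(-2)\widehat P_\bmm(2)\big)
=\pm\big(H^-_\bn H^+_\bmm+H^+_\bn H^-_\bmm\big).
\]

To find $\kappa_N$, take $r=1$ and $L[z^k]=\delta_{k,0}$. Then $\det T_{N;N}=1$. The monic polynomials $(z^{k+1}\pm z^{-k})/(z\pm1)$ in $x$ are orthogonal for $M^\pm$ with squared norm $2$, so $H_N^\pm=2^N$. Hence $\kappa_N=\pm\frac12$.
\end{proof}

\begin{cor}\label{cor:converse}
The index $(\bn;\bn)$ is normal if and only if $\bn$ is normal for both $\bm M^+$ and $\bm M^-$. The index $(\bn+\be_j;\bn)$ is normal if and only if $\bn+\be_j$ is normal for $\bm M$ and $\bn$ is normal for $\widetilde{\bm M}$. Therefore~\eqref{eq:H} holds if and only if $\bm M$, $\bm M^+$, $\bm M^-$ and $\widetilde{\bm M}$ are perfect. In that case every balanced index with $|\bn|\ne|\bmm|$ is normal.
\end{cor}

We turn to the polynomials, including those of type I. If $\bn\ne\bm0$ is normal for $\bm M$, then $\bm A_\bn$ denotes the unique vector of polynomials with $\deg A_{\bn,j}<n_j$ and
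\[
\sum_jM_j[A_{\bn,j}x^k]=\delta_{k,|\bn|-1},\qquad 0\le k<|\bn|.
\]
If $(\bn;\bmm)\ne(\bm0;\bm0)$ is normal, then the type I vectors $\bm\Xi_{\bn;\bmm}$ and $\bm\Xi^*_{\bn;\bmm}$ of~\cite{KVHP}*{Prop.~2.1} are uniquely determined by $z\Xi_{\bn;\bmm,j}\in V_j$, $\Xi^*_{\bn;\bmm,j}\in V_j$ and
\begin{equation}\label{eq:typeI}
\sum_jL_j[z\Xi_{\bn;\bmm,j}\,z^k]=\delta_{k,|\bn|-1},\qquad
\sum_jL_j[\Xi^*_{\bn;\bmm,j}\,z^k]=\delta_{k,-|\bmm|}
\end{equation}
for $-|\bmm|\le k<|\bn|$.

\begin{thm}\label{thm:poly}
Let $(\bn;\bmm)$ be balanced and normal.
\begin{itemize}
\item[(i)] If $|\bn|>|\bmm|$, then $\bn$ is normal for $\bm M$, and
\begin{align*}
P_\bn(x)&=\Phi_{\bn;\bmm}(z)+\Phi_{\bn;\bmm}(1/z),\\
2\bm A_\bn(x)&=z\bm\Xi_{\bn;\bmm}(z)+\delta_{|\bn|,|\bmm|+1}\,\bm\Xi^*_{\bn;\bmm}(z).
\end{align*}
\item[(ii)] If $|\bn|=|\bmm|$ and $\bn$ is normal for $\bm M$, then
\[
(1+\alpha_{\bn;\bmm})P_\bn(x)=\Phi_{\bn;\bmm}(z)+\Phi_{\bn;\bmm}(1/z).
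\]
\item[(iii)] If $|\bmm|=|\bn|+1$, then $\bmm$ is normal for $\bm M$, and
\[
P_\bmm(x)=z\Phi_{\bn;\bmm}(z)+z^{-1}\Phi_{\bn;\bmm}(1/z).
\]
\item[(iv)] If $|\bmm|\ge|\bn|+2$, then $\bn$ is normal for $\widetilde{\bm M}$, and $\Phi_{\bn;\bmm}(z)=(1-z^{-2})\widetilde P_\bn(x)$.
\end{itemize}
\end{thm}
\begin{proof}
The normality claims follow from Theorem~\ref{thm:det}(i). The type II formulas in (i)--(iii) follow from Lemma~\ref{lem:transfer} by comparing degrees and leading coefficients.

In (i) we have $A_{\bn,j}(x)\in V_j$. For $|k|<|\bn|$, formula~\eqref{eq:even} gives
\[
2\sum_jL_j[A_{\bn,j}z^k]=\sum_jM_j[A_{\bn,j}E(z^k)]=\delta_{k,|\bn|-1}+\delta_{k,1-|\bn|}.
\]
Comparison with~\eqref{eq:typeI} proves the type I formula.

In (iv), the function $(1-z^{-2})\widetilde P_\bn(x)$ has the form required of $\Phi_{\bn;\bmm}$. If $-m_j\le l<n_j$, then $|l+1|\le n_j$. By~\eqref{eq:odd},
\[
2L_j[(1-z^{-2})\widetilde P_\bn(x)z^{-l}]=\pm\widetilde M_j[\widetilde P_\bn U_{|l+1|-1}]=0.\qedhere
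\]
\end{proof}

\section{Geronimus Relations}\label{ss:Ger}

We now go from the real line to the circle. The formulas have the same form as for one measure~\cite{OPUC2}*{Sect.~13.1}. We abbreviate $u_\bn=\alpha_{\bn;\bn}$ and $v_{\bn,j}=\alpha_{\bn;\bn+\be_j}$.

\begin{thm}\label{thm:inverse}
Suppose $\bm M$, $\bm M^\pm$ and $\widetilde{\bm M}$ are perfect. Then the numbers
\[
\lambda^\pm_{\bn,j}=\pm P_{\bn+\be_j}(\pm2)/P_\bn(\pm2)
\]
are finite and nonzero, $\lambda^+_{\bn,j}+\lambda^-_{\bn,j}\ne0$, and
\begin{gather}
\label{eq:invGer}
u_\bn=\frac{\lambda^+_{\bn,j}+\lambda^-_{\bn,j}}2-1,\qquad
v_{\bn,j}=\frac{\lambda^+_{\bn,j}-\lambda^-_{\bn,j}}{\lambda^+_{\bn,j}+\lambda^-_{\bn,j}},\\
\label{eq:invPoly}
(z-z^{-1})\Phi_{\bn;\bn}(z)=P_{\bn+\be_j}(x)-(1+u_\bn)(v_{\bn,j}+z^{-1})P_\bn(x).
\end{gather}
\end{thm}
\begin{proof}
The indices involved are normal by Corollary~\ref{cor:converse}, and the numbers $\lambda^\pm_{\bn,j}$ are finite and nonzero by~\eqref{eq:endpoints}. By the symmetry of $\bm L$, the function $z^{-1}\Phi_{\bn;\bn}(1/z)$ satisfies~\eqref{eq:circle} at $(\bn;\bn)$. Subtracting a multiple of it from $\Phi_{\bn;\bn+\be_j}$ to cancel the lowest term, we obtain the Szeg\H{o} recurrence of~\cite{KVHP} in the form
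\begin{equation}\label{eq:rec}
\Phi_{\bn;\bn+\be_j}(z)=\Phi_{\bn;\bn}(z)+v_{\bn,j}z^{-1}\Phi_{\bn;\bn}(1/z).
\end{equation}
Together with Theorem~\ref{thm:poly}(ii) and (iii), this gives
\begin{equation}\label{eq:EE}
E\Phi_{\bn;\bn}=(1+u_\bn)P_\bn,\qquad
E(z\Phi_{\bn;\bn})=P_{\bn+\be_j}-v_{\bn,j}(1+u_\bn)P_\bn .
\end{equation}
Now~\eqref{eq:invPoly} follows from~\eqref{eq:recover}. At $z=\pm1$ it reads $\lambda^\pm_{\bn,j}=(1+u_\bn)(1\pm v_{\bn,j})$. Hence $u_\bn\ne-1$ and~\eqref{eq:invGer} holds.
\end{proof}

\section{Angelesco and AT Systems}\label{ss:AAT}

In the rest of the paper $M_j$ is integration against a nonzero finite positive measure $\gamma_j$ on $[-2,2]$. Normality and the polynomials $\Phi_{\bn;\bmm}$ do not depend on the total masses, so we do not normalize.

The system $\bm\gamma=(\gamma_1,\dots,\gamma_r)$ is an \emph{Angelesco system} if the supports are infinite and lie in intervals with pairwise disjoint interiors. It is an \emph{AT system} if $d\gamma_j=w_j\,d\nu$, where $\nu$ has infinite support in an interval $\Delta\subseteq[-2,2]$, the $w_j$ are positive and continuous on $\Delta$, and for each $\bn$ the functions $x^iw_j$, $0\le i<n_j$, form a Chebyshev system on $\Delta$. Nikishin systems with bounded generating intervals, consecutive ones being disjoint, are AT systems~\cite{FidLop}.

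Both classes have the following standard property, see~\cite{Ismail}*{Sect.~23.1} or~\cite{Nikishin}*{Ch.~4}.
\begin{itemize}
\item[(Z)] A nonzero real polynomial that satisfies~\eqref{eq:real} changes sign at least $|\bn|$ times in $(-2,2)$.
\end{itemize}

\begin{thm}\label{thm:normal}
Suppose $(\bn;\bmm)$ has at least two active components. The following are equivalent.
\begin{itemize}
\item[(i)] $(\bn;\bmm)$ is balanced.
\item[(ii)] $(\bn;\bmm)$ is normal for the Szeg\H{o} image of every Angelesco system on $[-2,2]$.
\item[(iii)] $(\bn;\bmm)$ is normal for the Szeg\H{o} image of every AT system on $[-2,2]$.
\end{itemize}
\end{thm}
\begin{rem}
The proof shows that balanced indices are normal whenever (Z) holds. For all such systems, therefore, \eqref{eq:KV}, the Geronimus relations of~\cite{KVHP}*{Thm~10.3}, and Theorems~\ref{thm:poly} and~\ref{thm:inverse} need no normality hypothesis.
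\end{rem}

For the proof we introduce two sets of systems. Let $\prec$ be a linear order on $\{1,\dots,r\}$. Let $\cA_\prec$ consist of the systems with infinite supports contained in $(-2,2)$ such that
\[
\max\supp\gamma_i<\min\supp\gamma_j\qquad\text{whenever }i\prec j.
\]
Let $\overline\cA_\prec$ consist of all systems on $[-2,2]$, with finite supports allowed, that satisfy these inequalities with $\le$. We use the weak topology, in which all moment determinants are continuous.

\begin{lem}\label{lem:approx}
Number the measures in the order $\prec$.
\begin{itemize}
\item[(i)] $\cA_\prec$ is path connected and dense in $\overline\cA_\prec$.
\item[(ii)] For $\tau>0$ let $\mathcal E_\tau$ be the set of systems $d\gamma_j=c_je^{\tau jx}d\nu$, where $c_j>0$ and $\nu$ has infinite support in $[-2,2]$. Then $\mathcal E_\tau$ is a path connected set of AT systems. Each $\bm\gamma\in\cA_\prec$ is the limit, as $\tau\to\infty$, of systems $\bm\gamma^\tau\in\mathcal E_\tau$.
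\end{itemize}
\end{lem}
\begin{proof}
(i) Given two systems in $\cA_\prec$, move the convex hulls of the supports of the first linearly to those of the second, transporting the measures by affine maps. Two systems with the same hulls are joined by a segment. To approximate a system in $\overline\cA_\prec$, push $\gamma_j$ forward by $x\mapsto(1-\epsilon)x+\epsilon j/r$ and convolve with the uniform distribution on $[0,\epsilon^2]$.

(ii) The functions $x^ie^{\tau jx}$, $i<n_j$, form a Chebyshev system by Rolle's theorem, and the parameters $(c_1,\dots,c_r,\nu)$ range over a convex set. Given $\bm\gamma\in\cA_\prec$, choose $t_j$ strictly between the supports of $\gamma_j$ and $\gamma_{j+1}$. Put $\phi_j(x)=jx-t_1-\dots-t_{j-1}$. On $\supp\gamma_j$ we have $\phi_j>\phi_i$ for all $i\ne j$. Therefore
\[
d\gamma_j^\tau=\frac{e^{\tau\phi_j}}{e^{\tau\phi_1}+\dots+e^{\tau\phi_r}}\,d(\gamma_1+\dots+\gamma_r)\longrightarrow d\gamma_j .\qedhere
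\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Assume (Z). If $H_\bn=0$ or $\widetilde H_\bn=0$, there is a nonzero real $p$ of degree less than $|\bn|$ such that $p$ or $(4-x^2)p$ satisfies~\eqref{eq:real}. This contradicts (Z), so $\bm M$ and $\widetilde{\bm M}$ are perfect. By (Z) all zeros of $P_\bn$ lie in $(-2,2)$. Hence~\eqref{eq:endpoints} shows that $H_\bn^+$ and $H_\bn^-$ have the same sign as $H_\bn$. The two terms in Theorem~\ref{thm:det}(ii) thus have the same sign, and every balanced index is normal. So (i) implies (ii) and (iii).

Suppose that $(\bn;\bmm)$ is not balanced. By Proposition~\ref{prop:signs} below, $\det T_{\bn;\bmm}$ takes both signs on some $\cA_\prec$. By Lemma~\ref{lem:approx}(ii) it also takes both signs on $\mathcal E_\tau$ for large $\tau$. Both sets are connected, so the determinant vanishes somewhere on each, and (ii) and (iii) fail.
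\end{proof}

\section{Indices That Are Not Balanced}\label{ss:sharp}

Call a configuration $\cC$ \emph{indefinite} if, for some order $\prec$, the real number $D_\cC$ takes both positive and negative values on $\cA_\prec$. By Lemma~\ref{lem:approx}(i) it is enough to find both signs on $\overline\cA_\prec$. Empty blocks do not affect this property, and we discard them.

\begin{prop}\label{prop:signs}
If $(\bn;\bmm)$ has at least two active components and is not balanced, then the configuration~\eqref{eq:config} is indefinite.
\end{prop}
\begin{rem}
A simple case is $\bn=(2,1)$, $\bmm=\bm0$. For $\gamma_j=\delta_{y_j}$ one finds $\det T_{\bn;\bmm}=\frac18(4-y_1^2)(y_2-y_1)y_2$, which changes sign at $y_2=0$.
\end{rem}

We shall use point masses to shrink a configuration until its determinant can be computed. Shrinking too far can produce a determinant that vanishes identically, and the slack~\eqref{eq:slack} is used to avoid this.

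All Laurent polynomials in this section have real coefficients. If $\gamma_j=\delta_y$ with $y=2\cos\theta$, then $L_j[f]=\re f(e^{i\theta})$. We regard the rows of $D_\cC$ as functionals on $\operatorname{span}\{z^k\}_{k\in I}$, and we use two elementary facts.
\begin{itemize}
\item[(F1)] Suppose that some rows of a square matrix are fixed and linearly independent. Then its determinant is a nonzero constant times the determinant of the other rows, evaluated on a fixed basis of the common kernel of the fixed rows.
\item[(F2)] Let $O$ be a set of $h\ge1$ positive integers. Then $\det(\cos l\theta_i)_{l\in O,\,1\le i\le h}$ takes both signs on the chamber $0<\theta_1<\dots<\theta_h<\pi$. If $1\notin O$, the same holds for $\det(\sin l\theta_i)_{l\in O,\,1\le i\le h}$.
\end{itemize}
To see (F2), note that $\det(\cos l\theta_i)_{0\le l<h}$ and $\det(\sin l\theta_i)_{1\le l\le h}$ do not vanish on the chamber, since they reduce to Vandermonde determinants in $\cos\theta_i$. By the Andr\'eief identity and orthogonality on $(0,\pi)$, each determinant in (F2) has nonzero $L^2$ norm on the chamber and is orthogonal to the corresponding one of these two.

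\subsection{Reductions}
\hfill\\

To \emph{trim} an interval of integers means to delete both of its endpoints. Blocks with one or two elements are called \emph{singletons} and \emph{pairs}.

\begin{lem}\label{lem:moves}
Let the configuration $\cC'$ be obtained from $\cC$ by one of the following moves.
\begin{itemize}
\item[(R1)] Trim a block with at least two elements, discarding it if it becomes empty, and trim $I$.
\item[(R2)] Discard two different singletons $\{a\}\ne\{b\}$, and trim $I$.
\item[(R3)] Discard two equal singletons $\{c\},\{c\}$ and a pair that does not contain $c$, and trim $I$ twice.
\end{itemize}
If $\cC'$ is indefinite, then so is $\cC$.
\end{lem}
\begin{proof}
Let $I'$ and $I_j'$ denote the intervals of $\cC'$. Fix two systems in some $\cA_\prec$ at which $D_{\cC'}$ has opposite signs.

Suppose first that the move discards blocks. Take points $y_i=2\cos\theta_i$ with $-2<y_1<y_2$, to the left of all supports in both systems. Assign measures to the discarded blocks as follows.
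\begin{itemize}
\item In (R1), give the pair the measure $\delta_{y_1}$.
\item In (R2), give both singletons $\delta_{y_1}$, with $\sin(a-b)\theta_1\ne0$.
\item In (R3), translate so that $c=0$. Give the singletons $\delta_{y_1}$ and $\delta_{y_2}$, and give the pair $J$ the measure $\delta_{y_1}+\delta_{y_2}$. Choose the points so that $\det(\sin l\theta_i)_{l\in J,\,i=1,2}\ne0$. This is possible because $0\notin J$.
\end{itemize}
Put $q=x-y_1$ in the first two cases and $q=(x-y_1)(x-y_2)$ in the third. The discarded rows all vanish on $f$ if and only if the real and imaginary parts of $f(e^{i\theta_i})$ vanish at the points used. Their common kernel therefore has the basis $q(x)z^k$, $k\in I'$, and by a dimension count they are independent. By (F1),
\[
D_\cC(\bm\gamma)=\kappa\,D_{\cC'}\big((q\gamma_j)_j\big),
\]
where $j$ runs over the remaining blocks and $\kappa\ne0$ does not depend on their measures. Since $q>0$ on the supports of the two fixed systems, we can divide these systems by $q$. This gives both signs of $D_\cC$, for an order in which the discarded blocks come first.

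It remains to treat (R1) for a block with $\#I_j\ge3$. Let $\bm\gamma'$ be one of the two fixed systems. Choose $y=2\cos\theta\in(-2,2)$ slightly to the right of $\supp\gamma_j'$, and put
\[
\gamma_j=t\delta_y+(x-y)^{-2}\gamma_j',\qquad \gamma_i=|x-y|^{-1}\gamma_i'\quad(i\ne j).
\]
For the columns use $z^k$ for the two smallest $k\in I$, followed by $(x-y)z^k$, $k\in I'$. For the rows of the $j$-th block use $z^{-l}$ for the two smallest $l\in I_j$, followed by $(x-y)z^{-l}$, $l\in I_j'$. Both changes are unitriangular.

Now $t$ occurs only in a $2\times2$ submatrix. For some integer $h$, the coefficients of $t$ there have determinant
\[
\cos^2h\theta-\cos(h+1)\theta\,\cos(h-1)\theta=\sin^2\theta .
\]
The complementary minor is $D_{\cC'}$ for the measures $(x-y)^2\gamma_j=\gamma_j'$ and $(x-y)\gamma_i=\pm\gamma_i'$, $i\ne j$. Hence
\[
D_\cC(\bm\gamma)=\pm t^2\sin^2\theta\,D_{\cC'}(\bm\gamma')+O(t),\qquad t\to\infty,
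\]
with a sign that depends only on $\cC$, $j$ and $\prec$. Taking $t$ large gives both signs of $D_\cC$.
\end{proof}

\subsection{Terminal configurations}
\hfill\\

Let $\md J$ denote the midpoint of an interval $J$. We call the block $I_j$ \emph{eccentric} if $|\md I-\md I_j|\ge1$. Trimming does not move midpoints.

\begin{lem}\label{lem:terminal}
A configuration is indefinite in each of the following cases.
\begin{itemize}
\item[(a)] For some $c$ we have $s_c=-1$, and some block is at distance at least $2$ from $c$.
\item[(b)] All blocks are equal to $\{c\}$, and $c\notin I$.
\item[(c)] $I_1$ is an eccentric singleton or pair, and either $r=1$, or $r=2$ and $I_2$ is a singleton.
\item[(d)] $r=3$, $I=\iv{-1}2$, $I_2=I_3=\{0\}$, and $I_1$ is a pair with $0\notin I_1$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Let $I_1$ be the distant block. Translate and reflect so that $c=0$ and $I=\iv{-a}b$ with $b\ge|a|$. Since $b+1=\sum_jp_0(I_j)\le\#I=a+b+1$, we have $a\ge0$, and Lemma~\ref{lem:split} applies. The factor $H_{\bm p}$ does not vanish on the connected set $\cA_\prec$. So it is enough to find both signs of $K$ on $\overline\cA_\prec$.

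The entries of $K$ are $4\int\sin l\theta\,\sin k\theta\,d\gamma_j$. Let $\gamma_j$ consist of $\#O_j$ unit masses in $(-2,2)$; if $O_j$ is empty, $\gamma_j$ does not enter $K$. Then
\[
K=4^a\det(\sin k\theta_i)_{1\le k,i\le a}\ \prod_j\det(\sin l\theta_i)_{l\in O_j,\ 2\cos\theta_i\in\supp\gamma_j},
\]
where the first determinant involves all $a$ masses. Its sign depends only on their order. Since $1\notin O_1$, (F2) gives two choices of $\gamma_1$ for which the factor $j=1$ has opposite signs. Fix the other measures in disjoint intervals to the left of both choices, so that their factors are nonzero. This is possible because the functions $\sin l\theta$, $l\ge1$, are linearly independent on every interval.

(b) Translate and reflect so that $c=0$ and $\min I\ge1$. For $\gamma_j=\delta_{2\cos\theta_j}$ we get $D_\cC=\det(\cos k\theta_j)_{k\in I,\,j}$, and (F2) applies.

(c) and (d). Put $\gamma_2=\delta_{-2}$ and $\gamma_3=\delta_{-1}$, when these are present. Let $y=2\cos\theta$ with $0<\theta<2\pi/3$. Put $\gamma_1=\delta_y$ if $I_1$ is a singleton, and $\gamma_1=\delta_y+t\delta_2$ if it is a pair. As one test function of the first block take
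\[
g=z^{-\max I_1}(z-1)^{\#I_1-1}.
\]
Its row is $f\mapsto\re(fg)(e^{i\theta})$. If $I_1$ is a pair, keep a monomial as the other test function, divide its row by $t$, and let $t\to\infty$. That row becomes $f\mapsto f(1)$.

All rows except that of $g$ are now independent of $\theta$. In case (c) their common kernel is spanned by $f=z^{\min I}(z-1)^{\#I_1-1}(z+1)^{r-1}$, and
\[
(fg)(e^{i\theta})=\big(-4\sin^2\tfrac\theta2\big)^{\#I_1-1}\big(2\cos\tfrac\theta2\big)^{r-1}e^{i\sigma\theta},\qquad \sigma=\md I-\md I_1 .
\]
In case (d), for $f$ in the common kernel the polynomial $Ef$ has degree at most $2$ and vanishes at $-2,-1,2$. So the kernel is spanned by $f=z-z^{-1}$, and
\[
(fg)(e^{i\theta})=-4\sin\theta\,\sin\tfrac\theta2\ e^{i\sigma\theta},\qquad\sigma=-\md I_1 .
\]
In both cases $|\sigma|\ge1$, so $\cos\sigma\theta$ changes sign on $(0,2\pi/3)$. By (F1), $D_\cC$ takes both signs, for large $t$ when $I_1$ is a pair.
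\end{proof}

\begin{lem}\label{lem:combinatorial}
If $\cC$ has an eccentric block and $s_c\ge0$ for all $c\in\Z$, then $\cC$ is indefinite.
\end{lem}
\begin{proof}
Let $I_1$ be eccentric. By Lemma~\ref{lem:moves}, it suffices to reach a configuration from Lemma~\ref{lem:terminal} by the moves (R1)--(R3). Each trimming of $I$ lowers $\max_{k\in I}|k-c|$ by exactly one.

\emph{Step 1: long blocks.} Apply (R1) to a block $I_j$ with at least three elements. This leaves $s_c$ unchanged if $c\in I_j$ and lowers it by one otherwise. If some $s_c$ becomes $-1$, then $c\notin I_j$, so the trimmed block is at distance at least $2$ from $c$, and we are in case (a). Otherwise we repeat. We may thus assume that all blocks are singletons or pairs. Then $p_c(I_j)$ equals $1$ if $c\in I_j$ and $0$ otherwise.

\emph{Step 2: the blocks other than $I_1$.} Suppose there are $N$ singletons among $I_2,\dots,I_r$. If no value occurs among them more than $\lceil N/2\rceil$ times, list them in increasing order and match the $i$-th with the $(i+\lceil N/2\rceil)$-th. Matched singletons are different, so (R2) removes all but at most one. If some value $c$ occurs more often, use (R2) to remove each of the other singletons together with a copy of $\{c\}$. This does not change $s_c$. In either case the singletons left among $I_2,\dots,I_r$ are $h\ge0$ copies of one singleton $\{c\}$, and
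\begin{equation}\label{eq:invariant}
h\le1\qquad\text{or}\qquad s_c\ge0 .
\end{equation}

Next remove the pairs other than $I_1$, one at a time. Use (R3) if $h\ge2$ and the pair does not contain $c$; this lowers $h$ by two and keeps $s_c$. Otherwise use (R1); then either the pair contains $c$, so that $s_c$ is unchanged, or $h\le1$. Thus~\eqref{eq:invariant} is preserved.

\emph{Step 3: what remains.} The blocks are now the eccentric block $I_1$ and $h$ copies of $\{c\}$. If $h\le1$, we are in case (c). Let $h\ge2$. Translate and reflect so that $c=0$ and $b:=\max I=\max_{k\in I}|k|$. By~\eqref{eq:invariant} we have $b\ge h+p_0(I_1)$. There are four possibilities.
\begin{itemize}
\item $I_1=\{0\}$. Then $I=\iv{b-h}b$ does not contain $0$, which is case (b).
\item $I_1=\{l\}$ with $l\ne0$. Then (R2) leaves $h-1$ copies of $\{0\}$ and the interval $\iv{b-h+1}{b-1}$, which is case (b).
\item $I_1$ is a pair and $b\ge h+1$. Then (R1) leaves $h$ copies of $\{0\}$ and the interval $\iv{b-h}{b-1}$, which is case (b).
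\item $I_1$ is a pair and $b=h$. Then $0\notin I_1$ and $I=\iv{-1}h$. For $h=2$ this is case (d). For $h\ge3$, (R3) leaves $h-2$ copies of $\{0\}$ and the interval $\iv1{h-2}$, which is case (b).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
We may assume that all $r\ge2$ components are active. We show that if either hypothesis of Lemma~\ref{lem:combinatorial} fails for~\eqref{eq:config}, then $(\bn;\bmm)$ is balanced.

Suppose no block is eccentric. By symmetry assume $d=|\bn|-|\bmm|\ge0$, and put $d_j=n_j-m_j$. Since $\md I-\md I_j=(d-d_j)/2$, we have $-1\le d-d_j\le1$ for all $j$. If $d=0$, this says that the index is balanced. If $d\ge1$, then all $d_j\ge0$. Taking any $i\ne j$, we get $d_j\le d-d_i\le1$, and the index is balanced again.

Suppose $s_c<0$ for some $c$. The reflection $k\mapsto-1-k$ exchanges $\bn$ and $\bmm$, so assume $c\ge0$. Then
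\[
p_j:=p_c(I_j)=\max\big\{0,\min\{n_j-c,\ m_j+c+1\}\big\}.
\]
Let $J=\{j:p_j>0\}$, which is not empty. The inequality $s_c<0$ gives
\[
\max\{|\bn|-c,\ |\bmm|+c+1\}\le\sum_{j\in J}p_j\le\sum_{j\in J}(n_j-c)\le|\bn|-c\,\#J\le|\bn|-c .
\]
Equality must hold throughout. So $n_j=0$ for $j\notin J$, $n_j-c\le m_j+c+1$ for $j\in J$, and $|\bmm|+c+1\le|\bn|-c$. If $c=0$, this says that $\bn\le\bmm+\bm1$ and $|\bn|>|\bmm|$, so the index is balanced. If $c>0$, then $J$ has a single element $j$, and
\[
|\bmm|+c+1\le|\bn|-c=n_j-c\le m_j+c+1 .
\]
Then $j$ is the only active component, contrary to our assumption.
\end{proof}

\section{Location of Zeros}\label{ss:zeros}

By the zeros of $\Phi_{\bn;\bmm}$ we mean those of the polynomial $z^{|\bmm|}\Phi_{\bn;\bmm}$.

\begin{thm}\label{thm:zeros}
Suppose $(\bn;\bmm)$ has at least two active components. The following are equivalent.
\begin{itemize}
\item[(i)] $\bmm=\bn$, or $\bmm=\bn+\be_j$ for some $j$.
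\item[(ii)] For the Szeg\H{o} image of every Angelesco system on $[-2,2]$, the index is normal and all zeros of $\Phi_{\bn;\bmm}$ lie in $\D$.
\item[(iii)] The same holds for every AT system on $[-2,2]$.
\end{itemize}
\end{thm}
\begin{rem}
In particular, $\alpha_{\bn;\bn}$ and $\alpha_{\bn;\bn+\be_j}$ lie in $(-1,1)$ for these systems. The sufficiency of (i) again uses only (Z). Its proof combines the usual Wronskian argument for interlacing, as in~\cite{HanVA}, with Wendroff's observation~\cite{Wendroff} that two interlacing polynomials are orthogonal for a single measure.
\end{rem}
\begin{proof}[Proof that (i) implies (ii) and (iii)]
Normality holds by Theorem~\ref{thm:normal}. Fix $j$ and let $N=|\bn|$. By (Z), a nontrivial real combination of $P_\bn$ and $P_{\bn+\be_j}$ changes sign at least $N$ times. Its degree is at most $N+1$, so it has no multiple real zero. Hence the monic polynomial $W=P'_{\bn+\be_j}P_\bn-P_{\bn+\be_j}P'_\bn$ is positive on the real line.

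Let $y_0,\dots,y_N\in(-2,2)$ be the zeros of $P_{\bn+\be_j}$, and put $\nu=\sum_k\delta_{y_k}/W(y_k)$. By Lagrange interpolation,
\[
\int x^iP_\bn\,d\nu=\sum_{k=0}^N\frac{y_k^i}{P'_{\bn+\be_j}(y_k)}=0,\qquad0\le i<N.
\]
By~\eqref{eq:rec} and~\eqref{eq:EE}, the polynomials $E\Phi_{\bn;\bn}$, $E(z\Phi_{\bn;\bn})$ and $E\Phi_{\bn;\bn+\be_j}$ are combinations of $P_\bn$ and $P_{\bn+\be_j}$. Moreover, $E(z\Phi_{\bn;\bn+\be_j})=P_{\bn+\be_j}$ vanishes on $\supp\nu$. Apply Lemma~\ref{lem:transfer}(iii) to the single measure $\nu$ at the indices $(N;N)$ and $(N;N+1)$. It shows that $z^N\Phi_{\bn;\bn}$ and $z^{N+1}\Phi_{\bn;\bn+\be_j}$ are the monic orthogonal polynomials of degrees $2N$ and $2N+1$ for $\Sz(\nu)$.

This measure has $2N+2$ atoms, so both polynomials have positive norm. If either of them is written as $F=(z-\zeta)G$, then $\|G\|^2=\|zG\|^2=\|F\|^2+|\zeta|^2\|G\|^2$, and so $|\zeta|<1$.
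\end{proof}

\begin{proof}[Proof that (ii) or (iii) implies (i)]
By Theorem~\ref{thm:normal} the index is balanced, and by Theorem~\ref{thm:poly}(iv) we have $|\bmm|\le|\bn|+1$. Let $\cK$ be the compact set of real Laurent polynomials $\Phi$ such that $z^{|\bmm|}\Phi$ is a monic polynomial of degree $|\bn|+|\bmm|$ with all zeros in $\overline\D$.

Under either hypothesis, $\Phi_{\bn;\bmm}\in\cK$ for every system in every $\cA_\prec$. For (iii) this follows from Lemma~\ref{lem:approx}(ii), because $\Phi_{\bn;\bmm}$ depends continuously on the system at a normal index. By compactness, \eqref{eq:circle} has a solution $\Phi\in\cK$ for every system in $\overline\cA_\prec$. If $\Sz(\gamma_j)$ is supported on at most $n_j+m_j$ points, then this $\Phi$ vanishes at all of them.

If (i) fails, then after relabelling we are in one of the following four cases. We rule out each of them.

\emph{Case 1: $|\bn|>|\bmm|$ and $m_1>n_1$, or $|\bmm|=|\bn|+1$ and $n_1>m_1$.} In the first situation, let $\gamma_1$ have an atom at $2$ and $n_1$ atoms in $(-2,2)$. Let every other $\gamma_j$ have $\max\{n_j,1\}$ atoms, all atoms being distinct. Since $2n_1+1\le n_1+m_1$, the polynomial $E\Phi$ vanishes at all $n_1+1$ atoms of $\gamma_1$. By Lemma~\ref{lem:transfer}(i) it also vanishes at $n_j$ atoms of each other $\gamma_j$. This is impossible, as $E\Phi$ is monic of degree $|\bn|$. In the second situation, exchange $\bn$ and $\bmm$ in this construction and use $E(z\Phi)$, which is monic of degree $|\bmm|$.

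For the next two cases we make an observation. Suppose $-\bm1\le\bn-\bmm\le\bm1$. For a system in $\cA_\prec$, Lemma~\ref{lem:transfer} shows that $E\Phi_{\bn;\bmm}$ has at least $n_j$ zeros, and $E(z\Phi_{\bn;\bmm})$ at least $m_j$ zeros, in the convex hull of $\supp\gamma_j$. Let the supports shrink to points $y_j\in(-2,2)$, not necessarily distinct. In the limit we obtain $\Phi\in\cK$ such that $\prod_j(x-y_j)^{n_j}$ divides $E\Phi$ and $\prod_j(x-y_j)^{m_j}$ divides $E(z\Phi)$. By~\eqref{eq:recover}, every common factor of these two products divides $\Phi$.

\emph{Case 2: $\bn\ge\bmm$ and $d=|\bn|-|\bmm|\ge2$.} Take all $y_j=\frac32$. Then $\Phi=(x-\frac32)^{|\bmm|}\Psi$, where $\Psi$ is a monic polynomial in $z$ of degree $d$ with $E\Psi=(x-\frac32)^d$. Comparing the coefficients of $z^{d-1}$ shows that the zeros of $\Psi$ add up to $\frac32d$. This contradicts $\Phi\in\cK$.

\emph{Case 3: $|\bn|=|\bmm|$ and $n_1=m_1+1$.} Take $y_1=\frac32$ and all other $y_j=1$. Then
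\[
\Phi=(x-\tfrac32)^{m_1}(x-1)^{|\bn|-n_1}\Psi,\qquad\Psi=z+a+bz^{-1},
\]
where $E\Psi$ vanishes at $\frac32$ and $E(z\Psi)$ vanishes at $1$. These conditions read $3(1+b)+4a=0$ and $a+2b=1$. So $b=\frac75$, which contradicts $\Phi\in\cK$.

\emph{Case 4: $\bn=\bmm+\be_1$ and $m_2\ge1$.} We ignore inactive components. Let $\gamma_j$, $j\ne2$, have $m_j$ atoms in $(-2,-1)$, all distinct, and give $\gamma_1$ one more atom at $-2$. Let $\gamma_2$ consist of $\epsilon\delta_{-1}$, an atom at $2$, and $m_2-1$ atoms in $(-1,2)$. Let $q_2$ be the monic polynomial whose zeros are the latter $m_2-1$ points.

The test function $(z-1)q_2(x)\in V_2$ shows that $E((z-1)\Phi)$ vanishes at $x=-1$. Letting $\epsilon\to0$ along a subsequence, we obtain $\Phi\in\cK$ that has this property and solves~\eqref{eq:circle} for $\epsilon=0$. It vanishes on the supports of all $\Sz(\gamma_j)$ with $\epsilon=0$, so
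\[
\Phi=q(x)(z-z^{-1})(z-\zeta),\qquad \deg q=|\bmm|-1,\quad q(-1)\ne0 .
\]
Then $E((z-1)\Phi)=q(x)(x^2-4)(x-1-\zeta)$. Hence $\zeta=-2$, which contradicts $\Phi\in\cK$.
\end{proof}

\end{document}
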